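# Longitudinal modified treatment policies when confounders are recorded only at informative visits

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing estimators for longitudinal modified treatment policies (LMTPs) assume that the record contains the confounders of every treatment decision. We study continuous-time problems with competing risks in which confounders are recorded only at visits, and the visit rate depends on the same latent state. The latent process is arbitrary. We assume that visits are conditionally Poisson, and that the treatment and censoring intensities are unknown linear functionals of the visit intensity. We show that LMTP effects are then identified with no second proxy and no completeness or range condition. For policies that cancel natural treatment events, we construct an estimator and a finite-sample confidence interval that converge at rate $n^{-1/4}$ uniformly over a nonparametric model. This rate is minimax, and the same procedures converge at rate $n^{-1/2}$ at regular distributions. With $d$ unknown coefficients, the minimax rate is $(d/n)^{1/4}$ up to a logarithmic factor. In contrast, the effect of forcing treatment after a fixed delay is identified but has no uniformly consistent estimator.

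## 1 Introduction

A time-varying confounder is a variable that responds to earlier treatment and drives both later treatment and the outcome. Oxygen saturation in hospitalized COVID-19 patients is an example. Clinicians watch it continuously and intubate when it falls. The record holds its value only at the irregular times when it was charted, and charting is more frequent when the patient is unwell. The usual remedy is to bin time and carry the last value forward. Díaz, Hoffman and Hejazi (2024) do this in the study of delayed intubation with which they extend LMTPs (Young et al., 2014; Díaz et al., 2023) to competing risks. They point out two limitations: time must be coarsened, and discharge may depend on a clinical process that the record misses.

Continuous-time methods remove the first limitation (Lok, 2008; Røysland, 2011; Rytgaard et al., 2022; Rytgaard and van der Laan, 2025). They still assume that the recorded history controls confounding, which generally fails when covariates are observed intermittently (Zhang et al., 2011). Methods designed for intermittent covariates typically either (i) specify a parametric model for the latent trajectory, as in joint modeling (Wulfsohn and Tsiatis, 1997; Henderson et al., 2000), or (ii) assume that visits depend only on recorded data (e.g., Sun et al., 2021).

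Proximal and shadow-variable methods avoid both restrictions by solving an integral equation for a *bridge function* (Miao et al., 2018). The closest work is that of Ying (2024), who handles continuous-time dependent censoring using several types of proxies and completeness conditions, and Díaz (2026), who treats discrete-time LMTPs with informative visits under a range condition on an adjoint operator. Such conditions are hard to assess. Moreover, when the integral equation may be arbitrarily ill-posed, uniformly consistent estimation is impossible in general (Smucler et al., 2025).

Here we show that this obstacle disappears when the proxy is a conditionally Poisson visit process. The integral equation may be arbitrarily ill-posed, and may have many solutions. Nevertheless:

1. Every bounded solution gives the same latent cumulative hazard, and therefore the same causal effect (Theorem 1).
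2. A policy that cancels natural treatment events can be evaluated at rate $n^{-1/4}$, with valid confidence intervals, whatever the latent process (Theorem 2). The rate improves automatically to $n^{-1/2}$ at regular distributions (Theorem 3).
3. The uniform rate is optimal, as is its dependence on dimension up to a logarithm (Theorem 4). No uniform rate exists for a policy that forces treatment (Proposition 1).

The central step is an identity that expresses the mean squared error of a candidate cumulative hazard through pairs of observed points. Informally, a confounder that persists long enough to cause bias also persists long enough to be recorded twice. The identity is a point-process relative of the use of replicates in measurement error models, and of past observations as proxies in panel data (Deaner, 2018). We also borrow the Poisson estimator of an exponential (Beskos et al., 2006), minimax estimation of moment models (Dikkala et al., 2020), test inversion (Stock and Wright, 2000), and moment-matching lower bounds (Lepski et al., 1999).

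## 2 Defining LMTP effects in continuous time

Time runs over $[0,1]$. We observe $n$ independent copies of $O=(X,N,V)$, with the following components.

- $N$ is a finite subset of $\mathcal S=[0,1]\times\{1,\dots,J\}$. It lists the times and types of the *events* on which we intervene, such as treatment initiation and loss to follow-up.
- $X=(X_t)$ holds everything else that is always observed. This includes baseline covariates, competing events, and an outcome $Y\in[0,1]$, such as the indicator that the event of interest has not occurred by time 1.
- $V$ is a finite set of *visits* $v=(t_v,z_v)$. The mark $z_v$ lies in a standard Borel space $\mathcal Z$ and is whatever is recorded at the visit. It may include the history of $(X,N)$.

We write $\mathsf P_n$ for the empirical distribution. Throughout, $M\ge2$ is a known bound and $C$ denotes constants depending only on $(J,M)$. Function classes are taken to be pointwise measurable.

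Let $U$ collect all exogenous variables of a subject, with an arbitrary distribution on an arbitrary measurable space. For each configuration $e$ of events there is a potential process $X(U,e)$, whose value at $t$ depends on $e$ only up to $t$. There are also intensities $\lambda^j_t(U,e)\in[0,M^2]$, which depend on $e$ only before $t$. Given $U$, the process $N$ has intensities $\lambda_t^j=\lambda^j_t(U,N)$, and $X=X(U,N)$. We write $\Lambda^j(dt)=\lambda^j_t\,dt$, and view $\Lambda=(\Lambda^1,\dots,\Lambda^J)$ as a random measure on $\mathcal S$. This model allows arbitrary unmeasured confounding and arbitrary feedback from treatment to the latent state.

A *cancellation policy* is an LMTP that inspects each natural event and either keeps or cancels it. Under the policy, natural events occur at rates $\lambda^j_t(U,N^{\mathrm d})$, where $N^{\mathrm d}$ is the set of kept events. A natural event at $s=(t,j)$ is kept with a known probability $\pi_s$. This probability may depend on the past of $X$, of the kept events, and of the cancelled events (cf. Díaz et al., 2026). Our target is
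$$\theta=\mathsf E\{Y(U,N^{\mathrm d})\}.$$
For a finite set $c\subset\mathcal S$, define
$$\varphi(c)=\prod_{s\in N}\pi_s\prod_{s\in c}(1-\pi_s),$$
where each $\pi_s$ is evaluated as if $N$ had been kept and $c$ cancelled. This is a known function of $(c,N,X)$ with values in $[0,1]$.

**Example 1 (Elimination).** Cancelling all events of type $j$ gives the factor $\mathbb 1\{N\text{ has no event of type }j\}$ in $\varphi$. This covers removing loss to follow-up, never treating, and eliminating a competing event.

**Example 2 (Incremental intervention).** Keeping each event with probability $p$ multiplies the intensity by $p$. Here $\varphi(c)=p^{|N|}(1-p)^{|c|}$.

**Example 3 (Delay with reassessment).** Cancel the first natural treatment and any others in the following $\delta$ time units, and then stop intervening. This is the continuous-time counterpart of the one-day delay in intubation of Díaz et al. (2024).

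### 2.1 Identification of the effect of LMTPs under informative visits

**Assumption 1 (Passive visits).** Given $(U,N)$, the set $V$ is a Poisson process with intensity $\xi_t(dz)\,dt$. The kernel $\xi_t$ depends only on $U$ and the events before $t$, and $\xi_t(\mathcal Z)\le M$.

For a bounded function $g$ of $(t,z)$, define the latent signed measure
$$\Lambda^g(dt)=\Big\{\int g(t,z)\,\xi_t(dz)\Big\}dt .$$
For $h=(h^1,\dots,h^J)$, let $\Lambda^h$ be the measure on $\mathcal S$ with components $\Lambda^{h^j}$.

**Assumption 2 (Bridge).** There are functions $r=(r^1,\dots,r^J)$, bounded by $M$, such that $\Lambda=\Lambda^r$ almost surely.

Assumption 1 lets the visit rate and the marks depend on the latent state in any way. It rules out effects of a visit on the subject or on later visits. Measurements that themselves prompt action belong in $X$. Assumption 2 holds in each of the following settings, provided the quantities involved are bounded.

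- *Intermittently recorded confounder.* A visit records an arbitrary process $L_t=L_t(U,N)$ that does not anticipate $N$. Events and visits occur at unknown rates $F_t\,a^j(t,L_t)$ and $F_t\,m(t,L_t)$, where $F_t$ is a frailty process that is never recorded. Then $r^j=a^j/m$.
- *Joint model with measurement error.* The rates are $F_ta_0(t)e^{\beta^\top L_t}$ and $F_tm_0(t)e^{\gamma^\top L_t}$. A visit records $L_t+\epsilon$, with independent errors of unknown law. Then $r(t,z)=a_0(t)e^{(\beta-\gamma)^\top z}/\{m_0(t)\mathsf Ee^{(\beta-\gamma)^\top\epsilon}\}$.
- *No unmeasured confounding.* Suppose $\lambda_t$ is a function of the observed history. The analyst generates unit-rate Poisson times and marks them with that history, as in case-base sampling (Hanley and Miettinen, 2009). Then $r=\lambda$.

In particular, the confounder need never be observed at the time of an event.

Let $\mathcal D_\ell$ be the partition of $[0,1]$ into $2^\ell$ equal intervals. Write $t\prec_\ell t'$ if $t<t'$ and both lie in the same interval of $\mathcal D_\ell$. For bounded $g$ and $f$, define the observable statistic
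$$S^j_\ell(g,f)=\sum_{v,w\in V:\ t_v\prec_\ell t_w}g(v)f(w)\;-\sum_{v\in V,\ (t,j)\in N:\ t_v\prec_\ell t}g(v).$$
Define also the observable weight
$$\hat W(h)=\sum_{V'\subset V}\ \sum_{j:V'\to\{1,\dots,J\}}\varphi\big(\{(t_v,j(v)):v\in V'\}\big)\prod_{v\in V'}h^{j(v)}(v).$$
In this weight, visits stand in for the events that the policy would have cancelled. Let $\theta(h)=\mathsf E\{Y\hat W(h)\}$.

**Theorem 1 (Identification without completeness).** *Under Assumptions 1 and 2, every bounded $h$ satisfies*
$$\mathsf E\,S^j_\ell(h^j-r^j,h^j)=\tfrac12\,\mathsf E\sum_{I\in\mathcal D_\ell}\{\Lambda^{h^j}(I)-\Lambda^j(I)\}^2. \tag{1}$$
*Furthermore:*

*(i) $h$ solves $\mathsf E S^j_\ell(g,h^j)=0$ for all $j$, $\ell$ and bounded $g$ if and only if $\Lambda^h=\Lambda$ almost surely.*

*(ii) For every such solution and every cancellation policy, $\theta=\theta(h)$.*

*(iii) The joint distribution of $(\Lambda,N,X)$ is identified.*

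The bridge itself need not be identified, and no continuity of the latent process is required. Proofs are given in the appendices.

## 3 Estimation and inference via pairs of visits

Uniform estimation requires some regularity of the policy in time.

**Condition 1 (Bounded variation).** For all values of $(N,X)$, all $c$ and all $j$, the function $t\mapsto\varphi(c\cup\{(t,j)\})$ agrees almost everywhere with a function of total variation at most $M$.

This function is constant in Examples 1 and 2, and is the indicator of an interval in Example 3.

Let $\mathcal R$ be a class of candidate bridges, bounded by $M$. Let $\mathcal B$ be an optional class of *instruments*, that is, processes $b$ such that $b_t$ is a function of $t$ and the observed data before $t$, with $|b_t|\le M$. The choice $\mathcal B=\{0\}$ is allowed. Put
$$S^j(b,f)=\sum_{v\in V}b_{t_v}f(v)-\sum_{(t,j)\in N}b_t .$$
The estimator is computed as follows.

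**Step 1.** For $h\in\mathcal R^J$, compute
$$T_n(h)=\sum_{j=1}^J\Big\{\sum_{\ell\ge0}2^{\ell/4}\sup_{g\in\mathcal R}|\mathsf P_nS^j_\ell(g,h^j)|+\sup_{b\in\mathcal B}|\mathsf P_nS^j(b,h^j)|\Big\}.$$
Only finitely many terms are nonzero.

**Step 2.** Choose $\hat r\in\mathcal R^J$ with $T_n(\hat r)\le\inf_h T_n(h)+1/n$.

**Step 3.** Let $\theta_n(h)=\mathsf P_n\{Y\hat W(h)\}$, and let $\hat\theta$ be $\theta_n(\hat r)$ truncated to $[0,1]$.

The fit $\hat r$ does not depend on the policy, and there is no time grid or bandwidth to choose.

To measure complexity, let $H(u)$ be the sum, over the two classes $\mathcal R$ and $\mathcal B$, of the largest $L_2(Q)$ log covering number at radius $u$ among finitely supported probability measures $Q$. Define
$$\delta_n=\inf_{0\le a\le M}\Big\{a+n^{-1/2}\int_a^M\sqrt{1+H(u)}\,du\Big\}.$$
For bounded subsets of a $d$-dimensional linear space, $\delta_n\le C\sqrt{d/n}$. We have $\delta_n=O(n^{-1/2})$ for VC classes, for balls of bounded sectional variation in any fixed dimension, and for Hölder balls whose smoothness exceeds half the dimension (van der Vaart and Wellner, 1996, §§2.6–2.7).

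For $\alpha\in(0,1)$, let $c_n=C_0\delta_n/\alpha$, where $C_0$ is the constant in Lemma 3. Let $\hat{\mathcal R}=\{h\in\mathcal R^J:T_n(h)\le c_n\}$ and
$$\mathrm{CI}=\Big[\inf_{h\in\hat{\mathcal R}}\theta_n(h)-c_n,\ \sup_{h\in\hat{\mathcal R}}\theta_n(h)+c_n\Big]\cap[0,1].$$
The interval is empty if $\hat{\mathcal R}$ is empty.

**Theorem 2 (Uniform rate and finite-sample coverage).** *Suppose Assumption 1 and Condition 1 hold. Let $\varepsilon=\inf_{r\in\mathcal R^J}\mathsf E|\Lambda^r-\Lambda|(\mathcal S)$. For every $n$:*

*(i) $\mathsf E|\hat\theta-\theta|\le C(\delta_n+\varepsilon)^{1/2}$.*

*(ii) If Assumption 2 holds with $r\in\mathcal R^J$, then $\mathsf P(\theta\in\mathrm{CI})\ge1-\alpha$, and the expected length of $\mathrm{CI}$ is at most $C(\delta_n/\alpha)^{1/2}$.*

The constants do not depend on the latent process, on the strength of the proxy, or on any measure of ill-posedness. For the classes above with a correctly specified bridge, the rate is $n^{-1/4}$.

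The same procedures are faster at regular distributions. Define
$$\psi(s)=\sum_{k\ge0}\frac1{k!}\int\varphi(\{s,s_1,\dots,s_k\})\,\Lambda(ds_1)\cdots\Lambda(ds_k).$$
We call processes $b^1,\dots,b^J$ a *dual bridge* if
$$\mathsf E\int\{Y\psi(t,j)-b^j_t\}\,\Lambda^f(dt)=0\quad\text{for all } j \text{ and all bounded } f.$$
This plays the role of the range conditions of Bennett et al. (2022) and Díaz (2026). In the setting with no unmeasured confounding, the regression of $Y\psi(t,j)$ on the observed history is a dual bridge.

**Theorem 3 (Adaptation to the parametric rate).** *Assume the conditions of Theorem 2(ii), and suppose that either*

*(a) $\mathcal R$ lies in a finite-dimensional linear space, or*

*(b) for some $\kappa<\infty$, there is a dual bridge with components in $\kappa\mathcal B$.*

*Then there is $K<\infty$, depending on the distribution but not on $n$, such that $\mathsf E|\hat\theta-\theta|\le K\delta_n$ and the expected length of $\mathrm{CI}$ is at most $K\delta_n/\alpha$.*

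In case (a), the parametric rate therefore holds at every fixed distribution. The next result shows that it cannot hold uniformly. Take marks $(G,z)$, with a baseline stratum $G\in\{1,\dots,d\}$ and $z\in\{-1,1\}$, and let
$$\mathcal R_d=\{1+\beta_Gz:\beta\in[-1,1]^d\}.$$

**Theorem 4 (Minimax lower bound).** *Let $J=1$ and consider the policy that removes loss to follow-up. There is a universal $c>0$ such that, whenever $d\log(20d)\le2n$,*
$$\inf_{\tilde\theta}\ \sup\ \mathsf P\Big\{|\tilde\theta-\theta|\ge c\,\frac{(d/n)^{1/4}}{\{\log(20d)\}^{3/4}}\Big\}\ge\frac15 .$$
*The supremum is over models satisfying Assumptions 1 and 2 with $r\in\mathcal R_d$. The bound holds even if visits occur at a known constant rate during follow-up and record the confounder without error.*

Theorems 2 and 4 determine the minimax rate over $\mathcal R_d$ up to the logarithmic factor. Taking $d=1$ shows that $n^{-1/4}$ is the exact minimax rate for every class that contains $1+z$ and $1-z$ and has $\delta_n=O(n^{-1/2})$. Applying Theorem 4 to the midpoint of an interval gives the same lower bound for the worst-case length of confidence intervals with $\alpha<1/5$.

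The restriction to cancellation policies matters. Suppose $J=1$ and that treatment occurs at most once, at a time $S$. The *forced delay* gives treatment at exactly $S+\delta$ if this is at most 1, and gives no treatment otherwise.

**Proposition 1 (Forced delays).** *Suppose Assumptions 1 and 2 hold and the intensity is positive until treatment. Then the mean outcome under a forced delay is identified. However, for $\delta=1/2$ and every $n$, its minimax mean absolute error is at least $1/13$, even when the bridge $r\equiv1$ is known.*

Under Example 3, every treatment that is given is still chosen by the natural mechanism. A forced treatment instead reaches the subject in a state in which the clinician might not have treated.

## 4 Illustrative application

We describe how the method specializes to the study of Díaz et al. (2024). We do not reanalyze their data.

Let the event types be intubation ($A$) and discharge ($C$). Let $Y$ indicate that acute kidney injury has not occurred by the end of follow-up. Death is a competing event and belongs to $X$, so no bridge is needed for it. Visits are the times at which monitored vital signs are charted. The policy removes discharge and delays intubation as in Example 3.

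Let $S$ be the observed intubation time, with $S=\infty$ if there is none. The weight is zero for discharged patients. For the others,
$$\hat W(h)=\mathbb 1\{S=\infty\}\prod_{v\in V}\{1+h^C(v)\}+\sum_{v:\,t_v+\delta<S}h^A(v)\prod_{w\ne v}\big[1+h^C(w)+h^A(w)\mathbb 1\{t_v<t_w\le t_v+\delta\}\big].$$
The second term sums over the visit that stands in for the first cancelled intubation. Intubation, discharge and charting may all depend on current vital signs that were not charted, and on a shared unrecorded severity process. No values are carried forward.

## 5 Discussion

One bridge equation and a conditionally Poisson visit process suffice to identify LMTP effects under time-varying unmeasured confounding. For cancellation policies they also suffice for uniformly valid inference. The cost of assuming nothing about the latent process is the change from $n^{-1/2}$ to $n^{-1/4}$ in the worst case. There is no conflict with Smucler et al. (2025), because identity (1) uses structure that a general integral equation lacks.

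Assumption 1 is the main limitation. It excludes fixed visit schedules and unknown dependence of visits on earlier visits. The model does have testable implications: an empty $\hat{\mathcal R}$ rejects it at level $\alpha$.

Several questions remain open. The critical value $c_n$ is conservative, and we have not established a limiting distribution. A logarithmic gap in $d$ separates the upper and lower bounds. We do not claim that Theorem 2 is sharp for classes whose entropy integral diverges.

## Appendix A. Auxiliary results

We use four standard facts.

**(F1)** A point process $N$ with bounded predictable intensity $\mu_s(N)$ has Janossy density $\prod_{s\in e}\mu_s(e)\exp\{-\int\mu_s(e)\,ds\}$. It satisfies $\mathsf E\sum_{s\in N}f_s=\mathsf E\int f_s\mu_s\,ds$ for predictable, integrable $f$ (Daley and Vere-Jones, 2003, Ch. 7; Brémaud, 1981).

**(F2)** A Poisson process $V$ with finite intensity measure $\xi$ satisfies $\mathsf E\sum_{v\in V}f(v,V)=\int\mathsf Ef(v,V\cup\{v\})\,\xi(dv)$. The sum of a bounded function over ordered $k$-tuples of distinct points has mean equal to its $\xi^k$-integral (Last and Penrose, 2017, Ch. 4). In particular, $\mathsf E\prod_v\{1+f(v)\}=\exp\int f\,d\xi$ for bounded $f$.

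**(F3)** Let $\mathcal G$ be a class with envelope $F$, and let $\mathcal N_n(u)$ be its $L_2(\mathsf P_n)$ covering number. Symmetrization and chaining give
$$\mathsf E\sup_{G\in\mathcal G}|(\mathsf P_n-\mathsf P)G|\lesssim\mathsf E\inf_{a\ge0}\Big\{a+n^{-1/2}\int_{a\wedge\|F\|_n}^{\|F\|_n}\sqrt{1+\log\mathcal N_n(u)}\,du\Big\},$$
with a universal constant (Srebro et al., 2010, Appendix A).

**(F4)** A polynomial $q$ of degree at most $L$ satisfies Markov's inequality $\sup_{[0,a]}|q'|\le(2L^2/a)\sup_{[0,a]}|q|$.

For $I\in\mathcal D_\ell$ and $t\in I$, write $I_{<t}=I\cap[0,t)$.

**Lemma 1 (Moments).** *Suppose Assumption 1 holds. Let $f$ and $g$ be bounded, let $b$ be an instrument, and put $A=\Lambda^f-\Lambda^j$. Then*
$$\mathsf ES^j(b,f)=\mathsf E\int b_t\,A(dt),\qquad \mathsf ES^j_\ell(g,f)=\mathsf E\sum_{I\in\mathcal D_\ell}\int_I\Lambda^g(I_{<t})\,A(dt).$$

*Proof.* We prove the first formula for any $b_t$ that depends on the observed data before $t$ and satisfies $|b_t|\lesssim1+|V|$. Let $\bar b_t=\mathsf E(b_t\mid U,N)$. The conditional law of the visits before $t$ depends only on $U$ and the events before $t$. Hence $\bar b$ is predictable for the filtration generated by $U$ and $N$.

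Adding a visit at time $t$ does not change $b_t$. So (F2), applied given $(U,N)$, yields $\mathsf E\sum_vb_{t_v}f(v)=\mathsf E\int\bar b_t\,\Lambda^f(dt)$. Conditioning on $(U,N)$ and applying (F1) yields $\mathsf E\sum_{(t,j)\in N}b_t=\mathsf E\int\bar b_t\,\Lambda^j(dt)$. Since $A$ is a function of $(U,N)$, the first formula follows.

For the second formula, take $b_t=\sum_{v:\,t_v\prec_\ell t}g(v)$. Then $\bar b_t=\Lambda^g(I_{<t})$ for $t\in I$. ∎

For an integrable function $f$ on $[0,1]$, let $d_{[0,1]}f$ be its mean. For any other dyadic interval $I$, let $d_If$ be the mean of $f$ on $I$ minus its mean on the parent of $I$. Each $d_I$ is integration against a signed measure of total variation one. Put
$$\|f\|_\circ=\sup_\ell\sum_{I\in\mathcal D_\ell}|d_If|.$$
The two children of an interval contribute at most the oscillation of $f$ on that interval. Thus $\|f\|_\circ$ is at most the larger of $\sup|f|$ and the total variation of $f$.

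For a signed measure $A$ on $[0,1]$ with bounded density, let $|A|_*=\sum_\ell\{\sum_{I\in\mathcal D_\ell}A(I)^2\}^{1/2}$.

**Lemma 2 (Dyadic bounds).** *Let $A$ and $A'$ have bounded densities. Then $|\int f\,dA|\le\|f\|_\circ|A|_*$. If $\chi$ is bounded on $[0,1]^2$ and almost all its sections, in either variable, have $\|\cdot\|_\circ\le K$, then $|\iint\chi\,dA\,dA'|\le K|A|_*|A'|_*$.*

*Proof.* Dyadic averages converge in $L_1$, so $\int f\,dA=\sum_\ell\sum_{I\in\mathcal D_\ell}(d_If)A(I)$. This gives the first bound.

In the same way, the double integral is the sum over levels $\ell,\ell'$ of
$$\sum_{I\in\mathcal D_\ell}\sum_{I'\in\mathcal D_{\ell'}}m_{II'}A(I)A'(I'),\qquad m_{II'}=(d_I\otimes d_{I'})\chi .$$
Each $d_I$ has total variation one, so every absolute row sum and column sum of $(m_{II'})$ is at most $K$. Its operator norm is therefore at most $K$, by Schur's test. Summing over $\ell$ and $\ell'$ gives the second bound. ∎

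Let $\rho(h)$ be $T_n(h)$ with $\mathsf P$ in place of $\mathsf P_n$. Define
$$\Delta=\sup_{h\in\mathcal R^J}|T_n(h)-\rho(h)|,\qquad\Delta'=\sup_{h\in\mathcal R^J}|\theta_n(h)-\theta(h)|.$$

**Lemma 3 (Uniform deviations).** *Under Assumption 1, $\mathsf E(\Delta+\Delta')\le C_0\delta_n$, where $C_0$ depends only on $(J,M)$.*

*Proof.* Consider functions $G_\eta(O)$ indexed by $\eta=(\eta_1,\dots,\eta_k)$, where each $\eta_i$ ranges over $\mathcal R$ or $\mathcal B$. Suppose that $|G_\eta|\le F$ and
$$|G_\eta-G_{\eta'}|\le\sum_{i=1}^k\int|\eta_i-\eta_i'|\,d\nu_i,$$
where each $\nu_i$ is a finitely supported measure, depending on $O$, with mass at most $F$. By Cauchy–Schwarz,
$$\mathsf P_n(G_\eta-G_{\eta'})^2\le k\|F\|_n^2\sum_i\|\eta_i-\eta'_i\|^2_{L_2(Q_i)},$$
where $Q_i$ is the normalization of $\mathsf P_n(F\nu_i)$. Hence $\log\mathcal N_n(k\|F\|_nu)\le kH(u)$. By (F3),
$$\mathsf E\sup_\eta|(\mathsf P_n-\mathsf P)G_\eta|\le C_k(\mathsf EF^2)^{1/2}\delta_n. \tag{2}$$

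These hypotheses hold in three cases:

- for $Y\hat W(h)$, with $F=(1+|V|)(1+JM)^{|V|}$;
- for $S^j(b,f)$, with $F=M^2(|V|+|N|)$;
- for $S^j_\ell(g,f)$, with $F=M^2\Pi_\ell$, where $\Pi_\ell$ counts the pairs of points of $V\cup N$ that share an interval of $\mathcal D_\ell$.

By (F1) and (F2), the times in $V\cup N$ have $k$th factorial moment density at most $(M+JM^2)^k$. The first two envelopes therefore have bounded second moments.

The square $\Pi_\ell^2$ counts two pairs, which involve two, three or four distinct points. The corresponding regions of integration have Lebesgue measure at most $2^{-\ell}$, $4^{-\ell}$ and $4^{-\ell}$. Hence $\mathsf E\Pi_\ell^2\le C2^{-\ell}$. Apply (2) to each term, and use $\sum_\ell2^{\ell/4}2^{-\ell/2}<\infty$. ∎

## Appendix B. Identification (Theorem 1)

If $A$ is absolutely continuous, then
$$\int_IA(I_{<t})\,A(dt)=A(I)^2/2. \tag{3}$$
Under Assumption 2, $\Lambda^{h^j-r^j}=\Lambda^{h^j}-\Lambda^j$. So Lemma 1 and (3) give (1).

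*Part (i).* If $\Lambda^h=\Lambda$, the moments vanish by Lemma 1. Conversely, if they vanish, take $g=h^j-r^j$ in (1). Then $\Lambda^{h^j}$ and $\Lambda^j$ agree almost surely on all dyadic intervals, and are therefore equal.

*Part (ii).* For a finite signed measure $\Gamma$ on $\mathcal S$, define
$$W(\Gamma)=\sum_{k\ge0}\frac1{k!}\int\varphi(\{s_1,\dots,s_k\})\,\Gamma(ds_1)\cdots\Gamma(ds_k).$$
Under the policy and given $U$, kept and cancelled events have intensities $\pi\lambda$ and $(1-\pi)\lambda$. These sum to $\lambda$, which depends only on $U$ and the kept events. By (F1), the joint density of kept events $e$ and cancelled events $c$ is
$$\Big[\prod_{s\in e}\lambda_s(U,e)\exp\Big\{-\int\lambda_s(U,e)\,ds\Big\}\Big]\times\varphi\{c;e,X(U,e)\}\prod_{s\in c}\lambda_s(U,e).$$
The bracket is the density of the observed process $N$ at $e$. Integrating out $c$ gives $\theta=\mathsf E\{YW(\Lambda)\}$. By (F2), $\mathsf E\{\hat W(h)\mid U,N\}=W(\Lambda^h)$. Thus, using only Assumption 1,
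$$\theta=\mathsf E\{YW(\Lambda)\},\qquad\theta(h)=\mathsf E\{YW(\Lambda^h)\}. \tag{4}$$
Part (ii) now follows from part (i).

*Part (iii).* Let $h$ be a solution, let $f$ be bounded, and let $a_j\ge0$ be bounded functions of time. By (F2),
$$\mathsf E\Big[f(N,X)\prod_{v\in V}\Big\{1-\sum_ja_j(t_v)h^j(v)\Big\}\Big]=\mathsf E\Big[f(N,X)\exp\Big\{-\sum_j\int a_j\,d\Lambda^j\Big\}\Big].$$
The left side is identified. The right side is the joint Laplace functional, which determines the law of $(\Lambda,N,X)$. ∎

## Appendix C. Expansion of the parameter

For $h\in\mathcal R^J$, let $A_h=\Lambda^h-\Lambda$ and
$$\|A_h\|^2=\sum_{j=1}^J\sum_{\ell\ge0}2^{\ell/4}\sum_{I\in\mathcal D_\ell}A_h^j(I)^2.$$
By Cauchy–Schwarz, $|A_h^j|_*\le C\|A_h\|$.

**Lemma 4 (Stability).** *Under Assumption 1 and Condition 1, every $h\in\mathcal R^J$ satisfies*
$$|\theta(h)-\theta|\le C\,\mathsf E\|A_h\|, \tag{5}$$
$$\Big|\theta(h)-\theta-\mathsf E\Big\{Y\int\psi\,dA_h\Big\}\Big|\le C\,\mathsf E\|A_h\|^2, \tag{6}$$
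$$\mathsf E\|A_h\|^2\le4\rho(h)+C\varepsilon. \tag{7}$$

*Proof.* For $x\in[0,1]$, the measure $\Gamma_x=\Lambda+xA_h$ has total variation at most $JM^2$. Termwise differentiation gives
$$\frac{d}{dx}W(\Gamma_x)=\int\psi_x\,dA_h,\qquad\frac{d^2}{dx^2}W(\Gamma_x)=\iint\chi_x\,dA_h\,dA_h .$$
Here $\psi_x(s)$ and $\chi_x(s,s')$ are the series $W(\Gamma_x)$ with $s$, or with $s$ and $s'$, added to the argument of $\varphi$. In particular, $\psi_0=\psi$.

Fix the event types. By Condition 1 and Fubini's theorem, $\psi_x$ and almost all sections of $\chi_x$ have $\|\cdot\|_\circ\le Me^{JM^2}$. By Lemma 2, the two derivatives are bounded by $C\|A_h\|$ and $C\|A_h\|^2$. Taylor's theorem and (4) give (5) and (6).

For (7), fix any $r\in\mathcal R^J$ and write $A_h^j=\Lambda^{h^j-r^j}+A_r^j$. By (3) and Lemma 1,
$$\tfrac12\mathsf E\sum_{I\in\mathcal D_\ell}A^j_h(I)^2=\mathsf ES_\ell^j(h^j,h^j)-\mathsf ES_\ell^j(r^j,h^j)+\mathsf E\sum_{I\in\mathcal D_\ell}\int_IA_r^j(I_{<t})\,A_h^j(dt).$$
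The density of $A^j_h$ is bounded by $2M^2$, so the last term is at most $2M^22^{-\ell}\,\mathsf E|A^j_r|([0,1])$. Multiply by $2^{\ell/4}$, sum over $\ell$ and $j$, and take the infimum over $r$. ∎

## Appendix D. Upper bounds (Theorems 2 and 3)

*Proof of Theorem 2.* Since $|\Lambda^g(I_{<t})|\le M^22^{-\ell}$, Lemma 1 gives $\rho(r)\le C\,\mathsf E|A_r|(\mathcal S)$ for every $r\in\mathcal R^J$. The definition of $\hat r$ then gives
$$\rho(\hat r)\le C\varepsilon+2\Delta+1/n. \tag{8}$$
Inequalities (5) and (7) hold for every $h$, and hence at $h=\hat r$. Therefore
$$|\hat\theta-\theta|\le\Delta'+C(\varepsilon+\Delta+1/n)^{1/2}.$$
Part (i) follows from Jensen's inequality, Lemma 3, and $n^{-1/2}\le\delta_n\le M$.

For part (ii), the true bridge has $\rho(r)=0$ and $\theta(r)=\theta$. By Markov's inequality and Lemma 3, the event $\Delta+\Delta'\le c_n$ has probability at least $1-\alpha$. On this event, $r\in\hat{\mathcal R}$ and $|\theta_n(r)-\theta|\le c_n$, so $\theta\in\mathrm{CI}$.

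Every $h\in\hat{\mathcal R}$ satisfies $\rho(h)\le c_n+\Delta$. By (5) and (7), the length of $\mathrm{CI}$ is at most $2c_n+2\Delta'+C(c_n+\Delta)^{1/2}$. It is also at most 1. Taking expectations completes the proof. ∎

*Proof of Theorem 3.* It suffices to find $K'$ such that
$$|\theta(h)-\theta|\le K'\rho(h)\quad\text{for all }h\in\mathcal R^J. \tag{9}$$
Both conclusions then follow from (8), the bound $\rho\le c_n+\Delta$ on $\hat{\mathcal R}$, and Lemma 3.

*Case (a).* On the finite-dimensional space $(\operatorname{span}\mathcal R)^J$, define the seminorms
$$p(f)=\sum_{j,\ell}2^{\ell/4}\sup_{g\in\mathcal R}\Big|\mathsf E\sum_{I\in\mathcal D_\ell}\int_I\Lambda^g(I_{<t})\,\Lambda^{f^j}(dt)\Big|,\qquad q(f)=(\mathsf E\|\Lambda^f\|^2)^{1/2}.$$
If $p(f)=0$, the expectations in its definition vanish for all $g\in\operatorname{span}\mathcal R$. Taking $g=f^j$ and using (3) gives $q(f)=0$. In finite dimensions this implies $q\le K''p$ for some $K''<\infty$. By Lemma 1, $p(h-r)\le\rho(h)$. So (5) gives (9).

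*Case (b).* Write the dual bridge as $\kappa b^j$ with $b^j\in\mathcal B$. Since $A_h=\Lambda^{h-r}$, the definition of a dual bridge and Lemma 1 give
$$\mathsf E\Big\{Y\int\psi\,dA_h\Big\}=\kappa\sum_j\mathsf ES^j(b^j,h^j).$$
This is at most $\kappa\rho(h)$ in absolute value. By (6) and (7), the remainder is at most $C\rho(h)$. ∎

## Appendix E. Lower bounds (Theorem 4 and Proposition 1)

### E.1 Proof of Theorem 4

**The submodel.** Let $G$ be uniform on $\{1,\dots,d\}$, and let $\zeta$ be an independent, latent, uniform sign. Fix $u_0\in(0,1/4)$, to be chosen below, and put $\eta=\sqrt{u_0}/2$. Each stratum has its own parameters $u=\epsilon^2\in[u_0,1/4]$ and $\beta\in\{-1,1\}$. Until the subject is lost to follow-up:

- visits occur at rate one, with mark $z$ having probability $(1+\epsilon\zeta z)/2$;
- loss to follow-up has intensity $1+\beta\epsilon\zeta$.

The binary outcome without loss to follow-up satisfies
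$$\mathsf E(2Y-1\mid\zeta)=\beta\eta+\eta\zeta/\epsilon,$$
which is at most $3/4$ in absolute value. The bridge is $1+\beta z$. The target is $\theta=(1+\eta\bar\beta)/2$, where $\bar\beta$ is the average of $\beta$ over strata.

**The likelihood.** Let $Q$ be the law with unit loss intensity, unit visit rate, uniform marks and a fair-coin outcome. Let $p_{u,\beta}$ be the density with respect to $Q$ within a stratum. For a subject with marks $z_1,\dots,z_m$ who is lost at time $t$,
$$p_{u,\beta}=\mathsf E_\zeta\Big\{(1+\beta\epsilon\zeta)e^{-\beta\epsilon\zeta t}\prod_i(1+\epsilon\zeta z_i)\Big\}.$$
For a subject who completes follow-up, put $y=2Y-1$ and $\gamma(x)=e^{-\beta x}\prod_i(1+xz_i)$. Then
$$p_{u,\beta}=(1+y\beta\eta)\frac{\gamma(\epsilon)+\gamma(-\epsilon)}2+y\eta\,\frac{\gamma(\epsilon)-\gamma(-\epsilon)}{2\epsilon}.$$

With $\eta$ fixed, both expressions are even entire functions of $\epsilon$, and hence entire functions of $u$. At $u=0$ they equal $1$ and $1+y\eta\sum_iz_i$. This function, denoted $p_0$, does not depend on $\beta$.

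The maximum principle gives $|p_{u,\beta}|\le6\cdot2^m$ for complex $|u|\le1$. Schwarz's lemma then gives $|p_{u,\beta}-p_0|\le12\cdot2^m|u|$. By analytic continuation from $[u_0,1/4]$, we have $\int p_{u,\beta}\,dQ=1$ on the unit disc. The density $p_*=p_{u_0,1}$ satisfies $p_*\ge2^{-m}/7$.

Under $Q$, the count $m$ is dominated by a Poisson variable with mean one, so $\mathsf E_Q8^m\le e^7$. Hence, for $u_0\le R\le1$ and $|u|\le R$,
$$\Big(\int|p_{u,\beta}|\,dQ\Big)^2\le\int\frac{|p_{u,\beta}|^2}{p_*}\,dQ=1+\int\frac{|p_{u,\beta}-p_*|^2}{p_*}\,dQ\le1+C_1R^2,$$
where $C_1=7\cdot24^2e^7$.

For $k$ subjects in a stratum, let $\Phi(u)=p_{u,1}^{\otimes k}-p_{u,-1}^{\otimes k}$. Since $\Phi(0)=0$, we may write $\Phi(u)=\sum_{i\ge1}\Phi_iu^i$. Cauchy's formula on $|u|=R$ gives
$$\|\Phi_i\|_{L_1(Q^k)}\le2e^{kC_1R^2/2}R^{-i}. \tag{10}$$

**The priors.** Set
$$L=\lceil\log_2(10d)\rceil,\qquad R^2=\frac{Ld\log2}{C_1n},\qquad a=\frac R4,\qquad u_0=\frac a{20L^2}.$$
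The hypothesis $d\log(20d)\le2n$ gives $C_1R^2/2\le1$, and hence $R\le1$.

Let $q$ be a polynomial of degree at most $L$ with $q(0)=0$. By (F4), $\sup_{[0,u_0]}|q|\le\sup_{[0,a]}|q|/10$. It follows that $|q(u_0)|\le\sup_{[u_0,a]}|q|/10$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\tau$ on $[u_0,a]$, with $\|\tau\|\le1/10$, such that $q(u_0)=\int q\,d\tau$ for all such $q$.

Define a prior $\varpi_+$ on $(u,\beta)$ as follows. With probability $1/(1+\|\tau\|)$, take $(u_0,1)$. Otherwise draw $u$ from $|\tau|/\|\tau\|$ and set $\beta=-(d\tau/d|\tau|)(u)$. Let $\varpi_-$ be the same prior with the sign of $\beta$ reversed. Draw the parameters independently across strata.

In a stratum with $k$ subjects, the two mixture densities differ by
$$\frac{\Phi(u_0)-\int\Phi\,d\tau}{1+\|\tau\|}.$$
The terms of degree at most $L$ cancel. By (10) and $u\le R/4$, the $L_1$ distance is at most $e^{kC_1R^2/2}4^{-L}$.

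Each stratum size is binomial with parameters $(n,1/d)$, whatever the parameters of the model. Also, $\mathsf Ee^{xk}\le e^{2xn/d}$ for $0\le x\le1$. Conditioning on the stratum labels and summing over strata, the $L_1$ distance between the mixtures for the whole sample is at most
$$d\,e^{C_1nR^2/d}4^{-L}=d\,2^{-L}\le1/10.$$
Their total variation distance is thus at most $1/20$.

**Conclusion.** Under $\varpi_+$, each stratum has $\beta=-1$ with probability at most $1/11$. By Markov's inequality, $\bar\beta\ge1/3$ with probability at least $8/11$, and in that case $\theta\ge1/2+\eta/6$. Symmetrically, $\theta\le1/2-\eta/6$ with probability at least $8/11$ under $\varpi_-$.

Consider the test $\mathbb 1\{\tilde\theta>1/2\}$. Its two error probabilities sum to at least $19/20$. Hence the probabilities of $|\tilde\theta-\theta|\ge\eta/6$ under the two priors sum to at least $19/20-6/11>2/5$. Finally, $\eta$ is a universal constant times $(d/n)^{1/4}L^{-3/4}$. This proves the bound.

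**Error-free measurement.** Split $[0,1]$ into $B$ equal blocks. Let the confounder $L_t\in\{-1,1\}$ be constant on each block. Given $\zeta$, let its values on different blocks be independent with mean $\epsilon\zeta$. Let visits record $L_t$, and let loss to follow-up have intensity $1+\beta L_t$. The bridge and $\theta$ are unchanged.

As $B\to\infty$, any finite set of distinct times eventually falls in distinct blocks, and $\int_0^tL_s\,ds\to\epsilon\zeta t$ in probability. The observed-data density therefore converges almost everywhere to $p_{u,\beta}$. By Scheffé's lemma and dominated convergence, the mixtures converge in total variation for fixed $n$. The inequality $19/20-6/11>2/5$ is strict, so the bound holds for large $B$. ∎

### E.2 Proof of Proposition 1

Given $U$, take the ratio of the densities of $S+\delta$ and $S$. This shows that the target is $\mathsf E(YW^\delta)$, where
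$$W^\delta=\mathbb 1\{\delta<S\le1\}\frac{\lambda_{S-\delta}}{\lambda_S}e^{\Lambda((S-\delta,S])}+\mathbb 1\{S>1\}e^{\Lambda((1-\delta,1])}.$$
Given $U$, the time $S$ has a density on $[0,1]$. By Lebesgue's differentiation theorem, $\lambda_S$ and $\lambda_{S-\delta}$ almost surely equal the left derivatives of $t\mapsto\Lambda([0,t])$ at those points. So $W^\delta$ is a function of $(\Lambda,N)$, and Theorem 1(iii) gives identification.

For the lower bound, take $M=3$. Let visits be unmarked and have the same intensity as treatment, so that $r\equiv1$. Untreated subjects have $Y=0$. Consider two kinds of model.

- In $\mathsf P_0$, the intensity is 2 until treatment. The outcome of a treated subject is an independent Bernoulli$(3/4)$ variable.
- In $\mathsf P_B$, with $B$ even, $L_t$ takes independent Bernoulli$(1/2)$ values on $B$ equal blocks. The intensity is $1+2L_t$ until treatment. Treatment at time $s$ gives $Y=L_s$.

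We have $\mathsf E(1+2L_s)=2$ and $\mathsf E\{(1+2L_s)L_s\}=3/2$. As at the end of E.1, the observed-data densities under $\mathsf P_B$ therefore converge to that under $\mathsf P_0$. The laws of the sample converge in total variation for fixed $n$.

Under $\mathsf P_0$, the target is $\tfrac34(1-e^{-1})$. Under $\mathsf P_B$, the two halves of the path of $L$ are independent, so the target is $\tfrac12\mathsf P_B(S\le1/2)$, which tends to $\tfrac12(1-e^{-1})$. By the two-point argument, the minimax mean absolute error is at least $(1-e^{-1})/8>1/13$. ∎
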